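\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\xC}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bn}{\boldsymbol{\nabla}}
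\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}[1]{(#1)^{\boldsymbol{\cdot}}}

\begin{document}

\title{Holomorphic paralinearization, and analyticity of three-dimensional water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the \emph{a priori} regularity of three-dimensional doubly periodic travelling gravity waves, a non-elliptic free boundary problem with small divisors. Alazard and M\'etivier showed that $H^{12}$ diamond waves satisfying a diophantine condition of exponent $\tau<3$ are $C^\infty$. They asked whether the waves of Iooss and Plotnikov are analytic, or at least of Gevrey class. We prove that they are real analytic. More generally, a diamond wave of any amplitude, without stagnation points, is analytic if it satisfies a diophantine condition of \emph{any} exponent $\tau\ge2$ and belongs to $H^s$ with $s>\tau+8$. For smooth waves our condition is equivalent to the global hypoellipticity of the linearized operator. We also treat waves without symmetry, and we give a necessary and sufficient condition for analyticity which involves no arithmetic assumption. The proof is a paradifferential gain of regularity, in coordinates attached to the wave, in which every step is holomorphic.
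\end{abstract}

\tableofcontents

\section{Introduction}

We ask whether the free surface of a three-dimensional travelling gravity wave is real analytic. For a wave moving along $Ox_1$ on deep water, the elevation $\sigma$ and the trace $\psi$ of the velocity potential are functions on $\R^2$ which solve
\begin{equation}\label{WW}
\left\{
\begin{aligned}
&G(\sigma)\psi-\partial_{x_1}\sigma=0,\\
&\mu\sigma+\partial_{x_1}\psi+\frac12|\nabla\psi|^2
-\frac12\frac{(\nabla\sigma\cdot\nabla\psi+\partial_{x_1}\sigma)^2}{1+|\nabla\sigma|^2}=0.
\end{aligned}
\right.
\end{equation}
Here $\mu>0$, and the Dirichlet to Neumann operator is
\[
G(\sigma)\psi=(\partial_y\phi-\nabla\sigma\cdot\nabla\phi)|_{y=\sigma(x)},
\]
where $\phi$ is harmonic in $\{y<\sigma(x)\}$, equals $\psi$ on the boundary, and has a gradient which tends to $0$ as $y\to-\infty$. Diamond waves are doubly periodic solutions with two vertical planes of symmetry (see Definition~\ref{d:wave}).

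For two-dimensional waves, analyticity goes back to Lewy \cite{Lewy}. For three-dimensional waves with surface tension it was proved by Craig and Matei \cite{CM} and by Koch, Leoni and Morini \cite{KLM}; see \cite{HTW} for a recent extension to Beltrami flows. All these problems are elliptic. System~\eqref{WW} is not: its linearization at rest reduces to the Fourier multiplier $|\xi|-\xi_1^2/\mu$, which vanishes on an unbounded curve and can be arbitrarily small on a lattice.

Iooss and Plotnikov overcame these small divisors and constructed small diamond waves \cite{IP}, and later asymmetric waves \cite{IP2}. Their solutions have finite Sobolev regularity, as do the time quasi-periodic waves of \cite{FMT}. Alazard and M\'etivier \cite[Theorem~2.5]{AM} attached three numbers $\nu,\kappa_0,\kappa_1$ to each $H^{12}$ diamond wave, and proved that the wave is $C^\infty$ if
\begin{equation}\label{AMcond}
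\Bigl|k_2-\nu k_1^2-\kappa_0-\frac{\kappa_1}{k_1^2}\Bigr|\ge\frac1{k_1^{2+\delta}}
\qquad(k\in\N^2,\ k_1\text{ large})
\end{equation}
for some $0\le\delta<1$. In \cite[\S2.3]{AM} they single out, as the main open question, the analyticity or the Gevrey regularity of the waves of \cite{IP}. We know of no published progress on this question.

Our main result, Theorem~\ref{t:main}, shows that \eqref{AMcond} implies \emph{real analyticity}. It also removes the restriction on the exponent. The numbers $\nu,\kappa_0,\kappa_1$ begin a sequence of invariants, and any polynomial lower bound on the corresponding divisors suffices, provided that the wave has a number of derivatives which is linear in the exponent. No smallness is assumed. As a corollary, the diamond waves of Iooss and Plotnikov are analytic.

Two further results describe the role of the diophantine condition. By Theorem~\ref{t:hypo}, a smooth diamond wave is analytic whenever its linearized operator is $C^\infty$ hypoelliptic, and the same holds for a large class of waves without symmetry. By Theorem~\ref{t:res}, a sufficiently smooth diamond wave, diophantine or not, is analytic if and only if its Fourier coefficients decay exponentially near the resonant frequencies.

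The proof uses no analytic norms. Suppose that all the translates of a periodic function $U$ satisfy $U=F(U)$, where $F$ is holomorphic from a complex neighbourhood in $H^m$ to $H^{m+\eps}$. Then the high frequencies of $U$ are holomorphic functions of the low ones, and $U$ is analytic. This combines the parameter trick of Angenent \cite{Ang} (see also \cite{EPS}) with the Galerkin argument of Hale and Raugel \cite{HR}. It is therefore enough to gain a little Sobolev regularity by holomorphic operations. That paradifferential calculus turns a problem with loss of derivatives into a fixed point equation is an idea of H\"ormander \cite{Hor}, developed for small divisors by Alazard and Shao \cite{AS,AS2}.

The gain of regularity in \cite{AM} is not holomorphic, because it uses a change of variables which depends on the solution. We take the new coordinates as independent variables and put the diffeomorphism among the unknowns, as is done for existence in \cite{IP2}. We must then gain regularity on the diffeomorphism too, which we do by paralinearizing the equations that define it. The coordinates and the descent to constant coefficients come from \cite{IP}. The good unknown is that of Alinhac \cite{Ali,Ali2}, and we use it, together with the elliptic factorization, as in \cite{AM}; see also \cite{Lannes}.

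\section{Main results}

\subsection{The equations}

Let $(V,\fb)$ be the velocity at the free surface in the moving frame. With $e_1=(1,0)$, we have $V=e_1+\nabla\phi|_{y=\sigma}$ and $\fb=\partial_y\phi|_{y=\sigma}$. System~\eqref{WW} is equivalent to
\begin{equation}\label{BC}
\fb=V\cdot\nabla\sigma,\qquad 2\mu\sigma+|V|^2+\fb^2=1,
\end{equation}
and its solutions satisfy
\begin{equation}\label{Vb}
\fb=\frac{\nabla\sigma\cdot(e_1+\nabla\psi)}{1+|\nabla\sigma|^2},\qquad V=e_1+\nabla\psi-\fb\nabla\sigma.
\end{equation}
The Taylor coefficient
\[
\fa=\mu+V\cdot\nabla\fb
\]
is positive for every doubly periodic solution with $\sigma,\phi\in C^2$. This is proved in \cite[\S5.2]{AM}, following Wu \cite{Wu}. The linearization of \eqref{WW} reduces to the scalar operator (see \cite{IP,AM})
\begin{equation}\label{lin}
\cL f=G(\sigma)f+\dv\bigl(\fa^{-1}(V\cdot\nabla f)V\bigr).
\end{equation}

\subsection{Analyticity of three-dimensional diamond waves}

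We denote the H\"older classes by $C^r$.

\begin{defi}\label{d:wave}
i) A \emph{wave} is a solution $(\sigma,\psi)\in C^r$, $r>4$, of \eqref{WW} which is periodic with respect to a lattice $\Gamma_0\subset\R^2$ and has no stagnation point on the free surface, that is, $V(x)\neq0$ for all $x$.

ii) It is a \emph{diamond wave} if $\Gamma_0=2\pi\Z\times2\pi\ell\Z$ for some $\ell>0$, the function $\sigma$ is even in each variable, and $\psi$ is odd in $x_1$ and even in $x_2$.
\end{defi}

By \eqref{BC}, the condition $V\ne0$ means that $2\mu\sigma<1$. It is weaker than the condition $V_1\neq0$ which is part of the definition in \cite{AM}.

In \S\ref{s:formal} we attach to a diamond wave real numbers $\nu>0$ and $\kappa_0,\kappa_1,\ldots$, which are computed by quadratures. If $\tau\ge2$ and the wave is $C^r$ with $r>\tau+7$, then $\kappa_j$ is defined for all $j\le\tau/2$. The first three numbers are those of \eqref{AMcond} (see \S\ref{s:IP}).

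\begin{theo}\label{t:main}
Let $\tau\ge2$, and let $(\sigma,\psi)$ be a diamond wave of class $C^r$ with $r>\tau+7$, for instance of class $H^s$ with $s>\tau+8$. Suppose that there is $c>0$ such that
\begin{equation}\label{D}
\Bigl|k_2-\nu k_1^2-\sum_{0\le j\le\tau/2}\frac{\kappa_j}{k_1^{2j}}\Bigr|\ge\frac{c}{k_1^\tau}
\end{equation}
for all $(k_1,k_2)\in\N^2$ with $k_1$ large enough. Then $\sigma$ and $\psi$ are real analytic.
\end{theo}

\begin{rema}
i) For $\tau<4$, only $\nu,\kappa_0,\kappa_1$ occur in \eqref{D}. Thus \eqref{AMcond} implies analyticity for $H^{11}$ waves if $\delta<1$, and for $H^{12}$ waves if $\delta<2$. We do not claim that the threshold $r>\tau+7$ is optimal.

ii) Fix the $\kappa_j$. For each $k_1$, inequality \eqref{D} removes $O(k_1^2)$ intervals of length $O(k_1^{-\tau-2})$ from a bounded range of $\nu$. The exceptional values of $\nu$ therefore form a set of Hausdorff dimension at most $3/(\tau+2)$. Those which are exceptional for every $\tau$ form a set of dimension $0$.
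\end{rema}

For $s\ge23$ and almost every $\ell$, Iooss and Plotnikov \cite{IP} construct three-dimensional diamond waves $(\mu^\eps,\sigma^\eps,\psi^\eps)$, of size $O(\eps)$ in $H^s$, for $\eps$ in a set $\mathcal E$ of asymptotically full measure at $0$.

\begin{coro}\label{c:IP}
For all sufficiently small $\eps\in\mathcal E$, the wave $(\sigma^\eps,\psi^\eps)$ is real analytic.
\end{coro}

\subsection{The role of the small divisor condition}

We say that $\cL$ is \emph{globally hypoelliptic} if every periodic distribution $f$ with $\cL f\in C^\infty$ is $C^\infty$. The \emph{streamlines} of a wave are the integral curves of $V$ on $\R^2/\Gamma_0$. They have a rotation number $\alpha$ (see \S\ref{s:constr}), which is called diophantine if $|n\alpha+n'|\ge c|n|^{-\rho}$ for some $c,\rho>0$ and all integers $n\ne0$ and $n'$. The streamlines of a diamond wave are all closed. Irrational rotation numbers occur in \cite{IP2}.

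\begin{theo}\label{t:hypo}
i) Consider a $C^\infty$ wave, with any lattice of periods and no symmetry assumption. Suppose that its streamlines are all closed, or that their rotation number is diophantine. If $\cL$ is globally hypoelliptic, then the wave is real analytic.

ii) For a $C^\infty$ diamond wave, $\cL$ is globally hypoelliptic if and only if \eqref{D} holds for some $\tau\ge2$.
\end{theo}

So, for smooth diamond waves, Theorem~\ref{t:main} covers the whole range in which the linearized equation has a regularity theory. A version of i) with finite regularity and an explicit arithmetic condition is given in Theorem~\ref{t:core}.

The next result makes no arithmetic assumption. It uses the coordinates $x=X(\theta)=(\theta_1,\ell\theta_2)+\tilde X(\theta)$ of Proposition~\ref{p:coord}, and the $2\pi\Z^2$-periodic function
\begin{equation}\label{U}
U=(\tilde X,\ \sigma\circ X,\ \psi\circ X).
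\end{equation}

\begin{theo}\label{t:res}
Let $\tau\ge2$ and $0<\delta<1$. Consider a diamond wave of class $C^r$ with $r>\tau+7+(\tau+4)/(2\delta)$, and its set of resonant frequencies
\[
\cS=\Bigl\{k\in\Z^2:\ k_1\ne0,\ \Bigl||k_2|-\nu k_1^2-\sum_{0\le j\le\tau/2}\kappa_jk_1^{-2j}\Bigr|<|k_1|^{-\tau}\Bigr\}.
\]
The wave is real analytic if and only if there are $C,c>0$ such that $|\widehat U(k)|\le Ce^{-c|k|}$ for all $k\in\Z^2$ with $\dist(k,\cS)\le|k|^\delta$.
\end{theo}

We do not examine whether this last condition can fail. Nor do we treat stagnation points, or waves without symmetry whose streamlines are of another type than in Theorem~\ref{t:hypo}.

\subsection{An example}\label{s:ex}

At rest we have $X(\theta)=(\theta_1,\ell\theta_2)$ and $\nu=\ell/\mu$. The symbol of $\ell\cL$ is $(\ell^2k_1^2+k_2^2)^{1/2}-\nu k_1^2$. It vanishes when
\[
|k_2|=\sqrt{\nu^2k_1^4-\ell^2k_1^2}=\nu k_1^2-\frac{\ell\mu}2-\frac{\ell\mu^3}{8k_1^2}-\cdots,
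\]
and the $\kappa_j$ are the coefficients of this expansion. In particular $\kappa_1\ne0$ at rest, and by continuity $\kappa_1\neq0$ for waves which are small in $C^{10}$. If $\nu$ is rational, then $\nu k_1^2+\kappa_0$ takes finitely many values modulo $1$, so that $\kappa_1\ne0$ implies \eqref{D} with $\tau=2$. Hence every diamond wave which is small in $C^{10}$ and has rational $\nu$ is analytic.

\section{Change of variables}

\subsection{Normal coordinates}

We consider diffeomorphisms of $\R^2$ of the form
\[
x=X(\theta)=A\theta+\tilde X(\theta),
\]
where $A$ is an invertible matrix and $\tilde X$ is periodic with respect to $\Gamma=A^{-1}\Gamma_0$. We write $\chi=(\chi_1,\chi_2)=X^{-1}$ and $\T=\R^2/\Gamma$. The dual lattice is $\Gamma^*$, and $\langle f\rangle$ is the mean of $f$ on $\T$.

Let $\Pi$ be the projection onto the frequencies with $\xi_1=0$. It is the average along the lines $\theta_2=\mathrm{const}$. Thus $\Pi f$ depends only on $\theta_2$, and $\Pi(f\,\Pi g)=\Pi f\,\Pi g$. If these lines are dense in $\T$, then $\Pi f=\langle f\rangle$.

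The principal symbol of $G(\sigma)$ is $Q(\eta,\eta)^{1/2}$, where
\[
Q(\eta,\eta')=(1+|\nabla\sigma|^2)\,\eta\cdot\eta'-(\nabla\sigma\cdot\eta)(\nabla\sigma\cdot\eta').
\]
We set
\[
Q_{jk}=Q(\nabla\chi_j,\nabla\chi_k),\qquad p=Q_{22}^{1/2},\qquad q=Q_{12}/Q_{22},\qquad w=V\cdot\nabla\chi_1 .
\]
Functions of $x$ are also regarded as functions of $\theta$, under the same name.

\begin{defi}
The coordinates $\theta$ are \emph{normal} if $w>0$ and, for some constant $\nu>0$,
\begin{equation}\label{N}
V\cdot\nabla\chi_2=0,\qquad w^2=\nu\fa p,\qquad \Pi q\text{ is constant}.
\end{equation}
They are \emph{of type} $\rho\ge0$ if, for some $c>0$, we have $|\xi_1|\ge c|\xi|^{-\rho}$ for all $\xi\in\Gamma^*$ with $\xi_1\ne0$.
\end{defi}

In coordinates of type $\rho$, the inverse of $\partial_{\theta_1}$ on the kernel of $\Pi$ loses $\rho$ Sobolev derivatives. The inverse of $\partial_{\theta_2}$ on the functions of mean zero in the range of $\Pi$ gains one derivative.

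\subsection{Construction of the coordinates}\label{s:constr}

The following construction adapts \cite[\S3]{IP} and \cite[\S5.4]{AM}.

\begin{prop}\label{p:coord}
i) A diamond wave of class $C^r$ has normal coordinates of class $C^{r-2}$ with $A=\mathrm{diag}(1,\ell)$, such that $X$ commutes with the reflections in both axes. Here $\Gamma^*=\Z^2$ and $\rho=0$. These coordinates are analytic if the wave is.

ii) A $C^\infty$ wave whose streamlines are all closed, or have a diophantine rotation number, has $C^\infty$ normal coordinates of some type $\rho$.
\end{prop}

\begin{proof}
\textsc{Step 1: The streamlines.} By \eqref{BC} and \eqref{Vb}, we have $V\in C^{r-1}$ and
\[
V\cdot(e_1+\nabla\psi)=|V|^2+\fb^2>0.
\]
Choose $a\in\R^2$ such that $a\cdot\Gamma_0$ is discrete, and so close to $e_1$ that $\Psi=a\cdot x+\psi$ satisfies $V\cdot\nabla\Psi>0$. Choose a basis $\gamma_1,\gamma_2$ of $\Gamma_0$ with $a\cdot\gamma_2=0$ and $T=a\cdot\gamma_1>0$. For a diamond wave we take $a=e_1$, $\gamma_1=(2\pi,0)$ and $\gamma_2=(0,2\pi\ell)$.

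The flow $\varphi_t$ of $V/(V\cdot\nabla\Psi)$ satisfies $\Psi\circ\varphi_t=\Psi+t$. So, with $\mathcal C=\Psi^{-1}(0)$, the map $(t,x)\mapsto\varphi_t(x)$ is a $C^{r-1}$ diffeomorphism from $\R\times\mathcal C$ onto $\R^2$. In particular the level curves of $\Psi$ are connected. The return map $\Phi=\varphi_T-\gamma_1$ acts on $\mathcal C$ and commutes with the translation by $\gamma_2$. It induces an orientation preserving diffeomorphism of the circle $\mathcal C/\Z\gamma_2$, whose rotation number is by definition $\alpha$.

We claim that $\mathcal C$ has a parametrization $x_0$ such that
\[
x_0(s+2\pi)=x_0(s)+\gamma_2,\qquad \Phi(x_0(s))=x_0(s+2\pi\alpha).
\]
If $\alpha$ is diophantine, this is the theorem of Herman and Yoccoz \cite{Herman,Yoccoz}: a $C^\infty$ circle diffeomorphism with diophantine rotation number is $C^\infty$ conjugate to a rotation. If all streamlines are closed, the circle map has a finite order $n$, and the average of the first $n$ iterates of its lift is a conjugacy.

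For a diamond wave, $\Psi=j\pi$ on the line $x_1=j\pi$ for $j\in\Z$. By connectedness this line is the whole level curve. The reflection $x_1\mapsto-x_1$ reverses the flow, so $\varphi_{-\pi}(x)=\varphi_\pi(x)-\gamma_1$ for $x\in\mathcal C$. Thus $\Phi$ is the identity, and we take $x_0(s)=(0,\ell s)$.

In all cases, $(s_1,s_2)\mapsto\varphi_{s_1}(x_0(s_2))$ is the sum of a linear map and a map which is periodic for the lattice $\Gamma$ generated by $(T,-2\pi\alpha)$ and $(0,2\pi)$. The dual lattice consists of the points $(2\pi(n\alpha+n')/T,n)$, so it has a finite type. In these coordinates $V\cdot\nabla s_2=0$ and $V\cdot\nabla s_1>0$.

\smallbreak
\textsc{Step 2: The second condition.} Set
\[
g=\frac{\fa^{1/2}\,Q(\nabla s_2,\nabla s_2)^{1/4}}{V\cdot\nabla s_1}\in C^{r-2}.
\]
Taking averages in the variables $s$, define
\[
\nu=\bigl\langle(\Pi g)^{-2}\bigr\rangle,\qquad
\chi_1=s_1+\partial_{s_1}^{-1}\Bigl(\frac g{\Pi g}-1\Bigr),\qquad
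\chi_2=\frac1\nu\int_0^{s_2}(\Pi g)^{-2}.
\]
The map $s\mapsto\chi$ differs from the identity by a periodic map and is triangular with positive diagonal, so it is a diffeomorphism. We have $V\cdot\nabla\chi_2=0$ and
\[
w^2=\fa\,Q(\nabla s_2,\nabla s_2)^{1/2}(\Pi g)^{-2}=\nu\fa p.
\]

\textsc{Step 3: The third condition.} For a diamond wave, $\Pi$ and $\partial_{s_1}^{-1}$ are ordinary integrations over a period. They preserve $C^{r-2}$ and analyticity. The function $g$ is even in each variable, so $\chi$ commutes with both reflections. Then $q$ is odd in $\theta_1$, and $\Pi q=0$.

In case ii), replacing $\chi_1$ by $\chi_1+f(\chi_2)$ preserves the first two conditions and adds $f'$ to $\Pi q$. We take $f'=\langle q\rangle-\Pi q$.
\end{proof}

\begin{rema}\label{r:unique}
Once $A$ is fixed, the three conditions \eqref{N} force the formulas of Steps 2 and 3, up to additive constants. So $\nu$ is unique, and the normal coordinates are unique up to translation.
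\end{rema}

\section{Holomorphic paralinearization}\label{s:para}

In this section and the next one we fix $\tau\ge2$, a wave, and normal coordinates of type $\rho$. We define $U$ by \eqref{U}, and we assume that we are given a number $m$ such that
\begin{equation}\label{m}
m\notin\N,\qquad m>\tau+5+(\tau+2)\rho,\qquad U\in C^{m'}\text{ for some }m'>m.
\end{equation}
We write $\partial_k=\partial/\partial\theta_k$ and $D_k=-i\partial_k$, whereas $\nabla=\sum_k(\nabla\chi_k)\partial_k$ is still the gradient in $x$. The spaces $H^t=H^t(\T)$ are complex, and we use the same notation for vector-valued functions.

\subsection{A criterion for analyticity}

For $h\in\R^2$ put $f^h(\theta)=f(\theta+h)$. Translations act in the same way on symbols and on functions of $(\theta,z)$. They act on operators by conjugation.

\begin{defi}
Let $\cB$ be a translation invariant Banach space of functions, symbols or operators. An element $f\in\cB$ belongs to $\cO(\cB)$ if there is a holomorphic map $F$, from a neighbourhood of $(0,U)$ in $\xC^2\times H^m$ to $\cB$, such that
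\[
f^h=F(h,U^h)\qquad\text{for all small real }h.
\]
We set $\cH^t=\cO(H^t)$.
\end{defi}

\begin{prop}\label{p:crit}
If $U\in\cH^{m+\eps}$ for some $\eps>0$, then $U$, $\sigma$ and $\psi$ are real analytic.
\end{prop}

\begin{proof}
Let $U^h=F(h,U^h)$, with $F$ holomorphic into $H^{m+\eps}$. Let $S_n$ be the projection onto the frequencies $|\xi|\le n$. The map $h\mapsto S_nU^h$ extends to an entire function. Consider the holomorphic equation
\[
W=S_nU^h+(I-S_n)F(h,W),\qquad (h,W)\in\xC^2\times H^m .
\]
It is solved by $(0,U)$. At this point, the derivative of the right-hand side in $W$ has norm $O(n^{-\eps})$ on $H^m$. For large $n$, the implicit function theorem gives a locally unique solution $W(h)$, which is holomorphic in $h$.

For real $h$, the function $U^h$ is a solution and is continuous in $h$ with values in $H^m$. Hence $U(\theta+h)=W(h)(\theta)$ for small real $h$, and $U$ is analytic. Then $X^{-1}$ is analytic, and so are $\sigma$ and $\psi$ as functions of $x$.
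\end{proof}

The following rules are immediate from the definition.
\begin{enumerate}[(a)]
\item $U\in\cH^m$. An analytic function $f$ belongs to every $\cH^t$, with $F(h,W)=f^h$.
\item If $f_j\in\cO(\cB_j)$, and if $\Lambda$ is holomorphic near $(f_1,\dots,f_n)$ with values in $\cB$ and commutes with translations, then $\Lambda(f_1,\dots,f_n)\in\cO(\cB)$.
\item $\cH^t$ is stable under complex conjugation. Since $U$ is real, one can use $\overline{F(\bar h,\overline W)}$.
\end{enumerate}
Rule (b) applies to bounded multilinear maps which commute with translations, such as products, Fourier multipliers and the composition of operators. It applies to the inversion of an invertible operator. In a Banach algebra such as $H^t$, $t>1$, it applies to the exponential, to the inverse of a non-vanishing function, and to the square root and logarithm of a positive function.

\begin{rema}\label{r:real}
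The map $F$ is not unique, and it need not satisfy any equation away from the translates of $U$. To prove that $f\in\cH^t$, we may therefore use every identity satisfied by the given wave, and we may treat the numbers attached to it, such as $\nu$, as fixed constants. The small divisors are never perturbed.
\end{rema}

For instance, $\nabla\chi_k\in\cH^{m-1}$, so $\nabla$ maps $\cH^t$ to $\cH^{t-1}$ for $2<t\le m$. By \eqref{Vb} and the identity $\fa=w^2/(\nu p)$, we get
\begin{equation}\label{coef}
\nabla\sigma,\ V,\ \fb,\ Q_{jk},\ p,\ q,\ w,\ \fa\in\cH^{m-1}.
\end{equation}

\subsection{Paradifferential calculus}

We use Bony's quantization in the form of \cite[\S4.1]{AM}:
\[
\widehat{T_af}(\xi)=\sum_{\eta\in\Gamma^*}\varpi(\xi-\eta,\eta)\,\widehat a(\xi-\eta,\eta)\,\widehat f(\eta).
\]
The usual cutoff $\varpi(\eta',\eta)$ vanishes if $|\eta|\le1$ or $|\eta'|\ge\eps_2|\eta|$, and equals $1$ if $|\eta|\ge2$ and $|\eta'|\le\eps_1|\eta|$. Thus $T_a$ annihilates constants, and $T_1-I$ is a finitely supported multiplier. Moreover
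\[
(T_a)^h=T_{a^h},\qquad \partial_kT_a=T_{\partial_ka}+T_a\partial_k,\qquad T_a\,b(D)=T_{ab}\quad\text{if }b=b(\xi).
\]

From now on, an operator is said to be \emph{of order $n$} if, for every $t$, it belongs to $\cO(\cB)$ where $\cB$ is the space of bounded operators from $H^t$ to $H^{t-n}$. Such an operator maps $\cH^t$ to $\cH^{t-n}$.

We need two classes of symbols. The class $S^n_t$ is $\cO(\cB)$ for the norm
\[
\sup_{\xi\in\Gamma^*\setminus0}|\xi|^{-n}\|a(\cdot,\xi)\|_{H^t},
\]
which requires no regularity in $\xi$. The class $\Sigma^n_t\subset S^n_t$ consists of the symbols which are homogeneous of degree $n$ in $\xi\in\R^2\setminus0$, and whose restriction to the unit circle belongs to $\cO(C^l(\mathbf S^1;H^t))$ for every $l$.

\begin{lemm}\label{l:calc}
Let $t,t'>1$.
\begin{enumerate}[i)]
\item If $a\in S^n_t$, then $T_a$ is of order $n$.
\item Let $a\in\Sigma^n_t$, $b\in\Sigma^{n'}_t$ and $0<s\le t-1$, with $s<t-1$ if $t\in\N$. Then
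\[
T_aT_b-\sum_{|\alpha|<s}\frac1{\alpha!}T_{\partial_\xi^\alpha a\,D^\alpha b}\quad\text{is of order }n+n'-s.
\]
\item If $f\in\cH^t$ and $g\in\cH^{t'}$, then $fg-T_fg-T_gf\in\cH^{t+t'-1}$.
\end{enumerate}
\end{lemm}

\begin{proof}
The three expressions are linear or bilinear and commute with translations. By rule (b), only their boundedness is needed. For i), the Cauchy--Schwarz inequality gives
\[
|\widehat{T_af}(\xi)|^2\le C\sum_{\eta\ne0,\ |\xi-\eta|\le\eps_2|\eta|}(1+|\xi-\eta|)^{2t}\,|\widehat a(\xi-\eta,\eta)|^2\,|\widehat f(\eta)|^2,
\]
and we sum over $\xi$ with Sobolev weights. For ii) and iii), these are Bony's composition and product estimates \cite{Bony}, combined with the Sobolev embedding. In ii) the operator norm is bounded by the product of two symbol norms involving finitely many derivatives in $\xi$; see \cite{Met} and \cite[\S3]{ABZ}.
\end{proof}

We write $a\sharp b=\sum_\alpha\frac1{\alpha!}\partial_\xi^\alpha a\,D^\alpha b$ for the formal composition, and
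\[
f\equiv_jg\quad\text{means}\quad f-g\in\cH^{2m-j}.
\]
We shall often use the following case of ii), for integers $0\le i,j\le3$:
\begin{equation}\label{TT}
a,b\in\cH^{m-i},\ f\in\cH^{m-j}\quad\Longrightarrow\quad T_aT_bf\equiv_{1+i+j}T_{ab}f.
\end{equation}

\subsection{Paralinearization of the interior equation}

We parametrize a layer of fluid by $\Omega=\T\times(-1,0)$, setting
\[
\bX(\theta,z)=(A\theta,z)+Y(\theta),\qquad Y=(\tilde X,\sigma),\qquad v=\phi\circ\bX.
\]
With $\partial_3=\partial_z$, the gradient in $(x,y)$ and its paradifferential version are
\[
\bn=(\nabla-\nabla\sigma\,\partial_z,\ \partial_z)=\sum_{k=1}^3M_k\partial_k,\qquad \cD=\sum_{k=1}^3T_{M_k}\partial_k .
\]
The vectors $M_k\in\cH^{m-1}$ do not depend on $z$. The Laplacian takes the form
\begin{equation}\label{Lap}
\bn\cdot\bn=(1+|\nabla\sigma|^2)\bigl(\partial_z^2+B(\theta,D)\partial_z+C(\theta,D)\bigr),
\end{equation}
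with polynomial symbols $B\in\Sigma^1_{m-1}+\Sigma^0_{m-2}$ and $C\in\Sigma^2_{m-1}+\Sigma^1_{m-2}$. Let $\cH^t_z=\cO(L^2(-1,0;H^t))$.

\begin{lemm}\label{l:v}
We have $\partial_z^jv\in\cH_z^{m-j}$ for $j\le3$, and $\partial_z^jv|_{z=0}\in\cH^{m-j}$ for $j\le2$.
\end{lemm}

\begin{proof}
The periodic harmonic function $\phi$ extends holomorphically to a complex neighbourhood of the surface $y=\sigma(x)-1$. Since
\[
v^h(\theta,-1)=\phi\bigl((A\theta+Ah,-1)+Y^h(\theta)\bigr)
\]
and $H^m$ is an algebra, it follows that $v|_{z=-1}\in\cH^m$. Also $v|_{z=0}=\psi\in\cH^m$.

The operator \eqref{Lap} is real and elliptic, has coefficients in $C^{m'-2}$, and has no term of order zero. Hence its Dirichlet problem defines an isomorphism
\[
H^m(\Omega)\to H^{m-2}(\Omega)\times H^{m-1/2}\times H^{m-1/2}.
\]
This isomorphism is a continuous affine function of the coefficients, taken in $H^{m-2}$. Rule (b) gives $v\in\cO(H^m(\Omega))$, which implies the first assertion. On $z=0$ we have $\partial_zv=\fb$ and $\partial_z^2v=-B(\theta,D)\fb-C(\theta,D)\psi$. So the second assertion follows from \eqref{coef}.
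\end{proof}

The \emph{good unknown} associated with a function $f$ on $\Omega$ is
\[
\dot f=f-T_{\bn f}\cdot Y .
\]
A function on $\T$ is regarded as independent of $z$, so that $\dot f=f-T_{\nabla f}\cdot\tilde X$ in this case. For the functions $\chi_k=\theta_k$, which are not periodic, we set $\dot\chi_k=-T_{\nabla\chi_k}\cdot\tilde X\in\cH^m$. The next lemma says that the dot behaves like a linearization at fixed $(x,y)$.

\begin{lemm}\label{l:dot}
Let $i\in\{0,1\}$.
\begin{enumerate}[i)]
\item If $f\in\cH^{m-1}$ and $g\in\cH^{m-1-i}$, then $\dt{fg}\equiv_{3+i}T_f\dot g+T_g\dot f$.
\item Let $R(f)=\dt{\bn f}-\cD\dot f$. For each $z$, the value of $R(f)$ is the image of $(f,\partial_zf,\partial_z^2f)$ under a bounded operator
\[
H^{m-i}\times H^{m-i-1}\times H^{m-i-2}\to H^{2m-3-i},
\]
which is of class $\cO$ and independent of $z$. Likewise $\dt{\bn\chi_k}\equiv_3\cD\dot\chi_k$.
\item If $f'=\partial_zf|_{z=0}\in\cH^{m-2}$, then $\dt{f|_{z=0}}\equiv_3\dot f|_{z=0}+T_{f'}\dot\sigma$.
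\end{enumerate}
\end{lemm}

\begin{proof}
For i), apply Lemma~\ref{l:calc} iii) to $fg$, and \eqref{TT} to $T_{f\nabla g+g\nabla f}\cdot\tilde X$.

For ii), put $g=\bn f$. At fixed $z$ we have $g\in H^{m-1-i}$ and $\bn g\in H^{m-2-i}$. The chain rule and the symmetry of the Hessian give
\[
\partial_kf=\sum_j(\partial_k\bX_j)\,g_j,\qquad \partial_kg=\sum_j(\partial_k\bX_j)\,\bn g_j .
\]
Since $T_g$ annihilates constants, $T_g\cdot\partial_kY=T_g\cdot\partial_k\bX$. Therefore
\begin{align*}
\partial_k\dot f-\sum_jT_{\partial_k\bX_j}\dot g_j
={}&\sum_j\bigl(g_j\,\partial_k\bX_j-T_{g_j}\partial_k\bX_j-T_{\partial_k\bX_j}g_j\bigr)\\
&+\sum_j\bigl(T_{\partial_k\bX_j}T_{\bn g_j}-T_{(\partial_k\bX_j)\bn g_j}\bigr)\cdot Y .
\end{align*}
By the estimates of Lemma~\ref{l:calc}, both sums are bounded multilinear expressions with values in $H^{2m-3-i}$. Now apply $T_{M_k}$ and sum over $k$. The matrices $(M_k)$ and $(\partial_k\bX_j)$ are inverse to each other, so the product of the corresponding paraproducts is the identity up to an operator of order $2-m$. This operator maps $\dot g\in H^{m-1-i}$ into $H^{2m-3-i}$. This proves the statement on $R$. For $f=\chi_k$, the displayed identity holds up to an additive constant.

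For iii), the definition gives $\dt{f|_{z=0}}-\dot f|_{z=0}=T_{f'}\sigma-T_{f'\nabla\sigma}\cdot\tilde X$, and \eqref{TT} applies.
\end{proof}

\begin{prop}\label{p:int}
We have $\partial_z^j\dot v\in\cH_z^{m-j}$ for $j\le2$, and
\[
(\partial_z^2+T_B\partial_z+T_C)\dot v\in\cH_z^{2m-4}.
\]
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{l:v}. Since $\bn\cdot\bn v=0$,
\[
0=\cD\cdot\cD\dot v+\cD\cdot R(v)+\sum_jR_j(\bn_jv).
\]
By Lemmas~\ref{l:v} and~\ref{l:dot}, we have $R(v)\in\cH_z^{2m-3}$, while $\partial_zR(v)=R(\partial_zv)$ and $R(\bn_jv)$ belong to $\cH_z^{2m-4}$. Hence $\cD\cdot\cD\dot v\in\cH_z^{2m-4}$.

Expand this expression by the Leibniz rule and apply $T_{1/(1+|\nabla\sigma|^2)}$. Then merge the paraproducts by \eqref{TT}, with $(i,j)=(1,2)$ for the second derivatives of $\dot v$ and $(i,j)=(2,1)$ for the first derivatives.
\end{proof}

\subsection{Reduction to the boundary}

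As in \cite[\S4.3]{AM}, we factor the interior operator. We look for
\[
N^\pm=\sum_{0\le j<m-2}N^\pm_{1-j},\qquad N^\pm_{1-j}\in\Sigma^{1-j}_{m-1-j},
\]
such that $N^-+N^+=-B$, and $N^-\sharp N^+=C$ in all degrees greater than $4-m$. With $\eta=\xi_1\nabla\chi_1+\xi_2\nabla\chi_2$, the principal parts are
\[
N_1^\pm=\frac{i\nabla\sigma\cdot\eta\pm Q(\eta,\eta)^{1/2}}{1+|\nabla\sigma|^2}.
\]
For $j\ge1$, the two equations prescribe $N^-_{1-j}+N^+_{1-j}$ and $N_1^+N^-_{1-j}+N_1^-N^+_{1-j}$. The data are components of $B$ and $C$, and products $\partial_\xi^\alpha N^-_{1-l}\,D^\alpha N^+_{1-l'}$ of earlier terms with $l+l'+|\alpha|=j$. Since $N_1^+-N_1^-$ does not vanish, there is a unique solution, and it lies in the stated class.

Apply Lemma~\ref{l:calc} ii) to $T_{N^-_{1-l}}T_{N^+_{1-l'}}$ with $s=m-2-l-l'$ when this number is positive. In the other case the product is itself of order $4-m$. We obtain that
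\begin{equation}\label{fact}
T_{N^-}T_{N^+}-T_C\quad\text{is of order }4-m.
\end{equation}

Introduce the boundary unknowns
\[
u=\dot v|_{z=0}\in\cH^m,\qquad u'=\partial_z\dot v|_{z=0}\in\cH^{m-1},\qquad \zeta=\dot\sigma\in\cH^m .
\]

\begin{lemm}\label{l:bdry}
We have $u'\equiv_4T_{N^+}u$.
\end{lemm}

\begin{proof}
Let $W=(\partial_z-T_{N^+})\dot v$. Then $W\in\cH_z^{m-1}$ and $\partial_zW\in\cH_z^{m-2}$. By Proposition~\ref{p:int} and \eqref{fact},
\[
f:=(\partial_z-T_{N^-})W\in\cH_z^{2m-4}.
\]
Let $\cB^t$ be the space of the functions in $L^2(-1,0;H^{t+1})\cap H^1(-1,0;H^t)$ which vanish at $z=-1$. Since $\RE N_1^-\le-c|\xi|$, G\aa rding's inequality \cite{Met} gives
\[
-\RE(T_{N^-}g,g)_{H^{t+1/2}}\ge c'\|g\|_{H^{t+1}}^2-C'\|g\|_{H^{t+1/2}}^2 .
\]
By Lions' theorem on coercive evolution equations \cite[Chapter~3]{LM}, $\partial_z-T_{N^-}$ is an isomorphism from $\cB^t$ onto $L^2(-1,0;H^t)$, for every $t$. By rule (b), its inverse maps $\cH_z^t$ to $\cO(\cB^t)$.

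For $n\ge1$, the function $W_n=(1+z)^nW$ belongs to $\cB^{m-2}$ and solves
\[
(\partial_z-T_{N^-})W_n=(1+z)^nf+nW_{n-1}.
\]
By induction, $W_n\in\cO(\cB^{t})$ with $t=\min(m-2+n,2m-4)$. It remains to take the trace on $z=0$ for large $n$.
\end{proof}

\subsection{Paralinearization of the boundary conditions}

Define
\begin{gather*}
\lambda=\frac1p\bigl((1+|\nabla\sigma|^2)N^+-i\nabla\sigma\cdot\eta\bigr)=\sum_{0\le j<m-2}\lambda_{1-j},
\qquad\lambda_{1-j}\in\Sigma^{1-j}_{m-1-j},\\
\beta=\nu\,\partial_1\log\bigl(p\,|\det X'|\bigr)\in\cH^{m-2},\qquad
L=-\nu\xi_1^2+i\beta\xi_1+\lambda .
\end{gather*}
Since $\lambda_1=(\sum Q_{jk}\xi_j\xi_k)^{1/2}/p$, we have
\begin{equation}\label{l1}
\lambda_1(\theta,0,\xi_2)=|\xi_2|,\qquad \partial_{\xi_1}\lambda_1(\theta,0,1)=q .
\end{equation}
By \eqref{N}, we have $V\cdot\nabla=w\partial_1$ and $\dv(fV)=|\det X'|^{-1}\partial_1(|\det X'|\,wf)$. Hence
\begin{equation}\label{VV}
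p^{-1}(w\partial_1+\dv V)\bigl(\fa^{-1}w\,\partial_1f\bigr)=\nu\partial_1^2f+\beta\partial_1f .
\end{equation}
Thus $L$ is the truncated symbol of $p^{-1}\cL$ in the coordinates $\theta$.

The recursion for $N^\pm$ has a unique solution, so it inherits the symmetries of the Laplacian. It follows that $L(\theta,-\xi)=\overline{L(\theta,\xi)}$. For a diamond wave, $L$ is also invariant under $(\theta_j,\xi_j)\mapsto(-\theta_j,-\xi_j)$, for $j=1$ and for $j=2$.

\begin{prop}\label{p:scalar}
We have $\zeta\equiv_3-T_{w/\fa}\partial_1u$ and $T_Lu\in\cH^{2m-4}$.
\end{prop}

\begin{proof}
Put $\cD'=T_{\nabla\chi_1}\partial_1+T_{\nabla\chi_2}\partial_2$ and $(V',\fb')=\partial_z\bn v|_{z=0}\in\cH^{m-2}$. Parts ii) and iii) of Lemma~\ref{l:dot} give
\begin{equation}\label{dV}
\dot V\equiv_3\cD'u-T_{\nabla\sigma}u'+T_{V'}\zeta,\qquad \dot\fb\equiv_3u'+T_{\fb'}\zeta .
\end{equation}
Part i), applied to \eqref{BC}, gives
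\[
\dot\fb\equiv_3T_{\nabla\sigma}\cdot\dot V+T_V\cdot\cD'\zeta,\qquad \mu\zeta+T_V\cdot\dot V+T_\fb\dot\fb\equiv_30 .
\]
We insert \eqref{dV} and merge the paraproducts by \eqref{TT}. The chain rule, the Laplace equation and \eqref{BC} show that
\[
\dv V=\nabla\sigma\cdot V'-\fb',\qquad \fa=\mu+V\cdot V'+\fb\fb' .
\]
In the second relation the coefficient of $u'$ is $\fb-V\cdot\nabla\sigma=0$. We are left with
\begin{gather*}
T_{1+|\nabla\sigma|^2}u'-T_{\nabla\sigma}\cdot\cD'u-T_w\partial_1\zeta-T_{\dv V}\zeta\equiv_30,\\
T_\fa\zeta+T_w\partial_1u\equiv_30 .
\end{gather*}
Applying $T_{1/\fa}$ to the second line gives the formula for $\zeta$. Substitute this formula and Lemma~\ref{l:bdry} in the first line, and apply $T_{1/p}$. Merging $T_{N^+}$ with the paraproducts on its left costs an operator of order $3-m$. The remaining terms are merged by \eqref{TT}, with errors in $\cH^{2m-4}$. By \eqref{VV}, the result is $T_Lu\equiv_40$.
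\end{proof}

\section{Analyticity of diamond waves}

Let $J$ be the integer part of $\tau$. In \S\ref{s:formal} we define a function
\begin{equation}\label{omega}
\omega(k)=\nu k^2+\sum_{n=-1}^{J}\omega_nk^{-n}.
\end{equation}
We shall prove the following statement, in which no symmetry is assumed.

\begin{theo}\label{t:core}
Consider a wave with normal coordinates of type $\rho$ such that \eqref{m} holds. Suppose that, for some $c>0$,
\begin{equation}\label{DG}
|\xi_2-\omega(\xi_1)|\ge c|\xi_1|^{-\tau}\qquad\text{for all }\xi\in\Gamma^*\text{ with }|\xi_1|\text{ large}.
\end{equation}
Then the wave is real analytic.
\end{theo}

\subsection{Definition of the coefficients}\label{s:formal}

We choose $\omega$ so that the linearized equation has a formal solution
\[
e^{i(k\theta_1+\omega(k)\theta_2)}\sum_jc_j(\theta)k^{-j},\qquad |k|\to\infty,
\]
with periodic amplitudes $c_j$.

Give $\xi_1$ the weight $1$ and $\xi_2$ the weight $2$. Near the direction $(0,1)$, a symbol $a$ which is homogeneous of degree $n$ has the Taylor expansion
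\[
\sum_{l\ge0}\frac1{l!}\,\partial_{\xi_1}^la(\theta,0,1)\,\xi_1^l\xi_2^{n-l},
\]
whose terms have weights $2n-l$. For a function $f(\theta)$, this turns $L\sharp f$ into a formal sum of monomials in $\xi_1$ and $\xi_2^{\pm1}$, with finitely many of each weight. Those of weight at least $-n$ involve $\partial_\xi^\alpha\lambda_{1-j}$ only for $j+|\alpha|\le1+n/2$. Substituting $\xi=(k,\omega(k))$ and using \eqref{l1}, we get the formal expansion
\[
(L\sharp f)(\theta,k,\omega(k))=\sum_{n=-1}^Jk^{-n}(P_n+\omega_n)f+O(k^{-J-1}),
\]
where
\[
P_{-1}=-2\nu D_1+i\beta+q,\qquad P_0=D_2-\nu D_1^2+(i\beta+q)D_1+q_0,
\]
and $q_0=(\lambda_0+\frac1{2\nu}\partial_{\xi_1}^2\lambda_1)(\theta,0,1)\in\cH^{m-2}$. For $n\ge1$, $P_n$ is a differential operator of order at most $1+n/2$, hence at most $n$. Its coefficients are in $\cH^{m-2-n/2}$ and involve $\omega_l$ only for $l<n$.

Set
\[
t_j=m-2-\rho-j(1+\rho).
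\]
By \eqref{m} we have $t_{J+1}>2$, and so $t_j>J+3-j$ for $0\le j\le J+1$.

\begin{lemm}\label{l:wkb}
There are unique complex numbers $\omega_{-1},\dots,\omega_J$ for which the system
\begin{equation}\label{transport}
\sum_{j=0}^{n+1}(P_{n-j}+\omega_{n-j})c_j=0\qquad(-1\le n\le J)
\end{equation}
has a periodic solution $c_0,\dots,c_{J+1}$ in which $c_0=e^\gamma$ with $\gamma$ periodic. One can choose it so that $\gamma\in\cH^{t_0}$ and $c_j,\partial_1c_j\in\cH^{t_j}$.
\end{lemm}

\begin{proof}
Write $c_j=e^\gamma f_j$, with $f_0=1$. We may multiply $\sum c_jk^{-j}$ by a scalar series, so we may require $\langle\gamma\rangle=0$ and $\langle f_j\rangle=0$ for $j\ge1$. Every choice below is then forced, except that of $\Pi f_{J+1}$, which we set to $0$. This will prove uniqueness.

For $n=-1$, the equation is
\[
2\nu D_1\gamma=i\beta+q+\omega_{-1}.
\]
We have $\Pi\beta=0$, and $\Pi q$ is constant by \eqref{N}. So the equation is solvable exactly when $\omega_{-1}=-\Pi q$. It determines $D_1\gamma\in\cH^{m-2}$ and $(I-\Pi)\gamma\in\cH^{t_0}$. We then have
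\begin{align*}
e^{-\gamma}(P_{-1}+\omega_{-1})e^\gamma&=-2\nu D_1,\\
e^{-\gamma}(P_0+\omega_0)e^\gamma&=D_2-\nu D_1^2-\omega_{-1}D_1+g,\qquad g=D_2\gamma+q_1+\omega_0,
\end{align*}
where $q_1=q_0-\nu D_1^2\gamma-\nu(D_1\gamma)^2+(i\beta+q)D_1\gamma\in\cH^{m-3}$ is already known.

For $n=0$, the equation is $2\nu D_1f_1=g$. It requires $\Pi g=0$, that is,
\[
D_2\Pi\gamma+\omega_0=-\Pi q_1.
\]
This determines $\omega_0=-\langle q_1\rangle$ and $\Pi\gamma\in\cH^{m-2}$. Then $g\in\cH^{t_0-1}$, and both $D_1f_1$ and $(I-\Pi)f_1$ belong to $\cH^{t_1}$.

Let $1\le n\le J$. Suppose that $\omega_l$ and $f_l$ are known for $l<n$, and that $(I-\Pi)f_n$ and $D_1f_n$ are known and belong to $\cH^{t_n}$. Equation \eqref{transport} reads
\[
2\nu D_1f_{n+1}=(D_2-\nu D_1^2-\omega_{-1}D_1+g)f_n+\omega_n+r_n,
\]
where
\[
r_n=\sum_{j=0}^{n-1}e^{-\gamma}P_{n-j}c_j+\sum_{j=1}^{n-1}\omega_{n-j}f_j .
\]
The function $r_n$ is known. It belongs to $\cH^{t_n}$, because $P_{n-j}$ has order at most $n-j$. Since $\Pi g=0$, the solvability condition is
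\[
D_2\Pi f_n+\omega_n=-\Pi\bigl(g\,(I-\Pi)f_n+r_n\bigr).
\]
It determines $\omega_n$ and $\Pi f_n\in\cH^{t_n+1}$. It follows that $D_1f_{n+1}\in\cH^{t_n-1}$ and $(I-\Pi)f_{n+1}\in\cH^{t_{n+1}}$, which closes the induction.
\end{proof}

The proof shows that $\omega_n$ does not depend on $J$ or $m$. For a diamond wave we use the coordinates of Proposition~\ref{p:coord} i). Suppose that $c(\theta,k)=\sum c_jk^{-j}$ solves \eqref{transport} with $\omega(k)$. By the symmetries of $L$, the series $c(-\theta_1,\theta_2,-k)$ solves it with $\omega(-k)$, and $\overline{c(-\theta,k)}$ solves it with $\overline{\omega(k)}$. By uniqueness, $\omega$ is even and real. We define
\begin{equation}\label{kappa}
\kappa_j=\omega_{2j}.
\end{equation}
With this definition, \eqref{D} is the same as \eqref{DG}.

\subsection{Reduction to constant coefficients}

For a large number $k_0$, let
\[
\cR_+=\Bigl\{\xi\in\Gamma^*:\ |\xi_1|\ge k_0,\ \tfrac12\nu\xi_1^2\le\xi_2\le2\nu\xi_1^2\Bigr\},
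\qquad\cR_-=-\cR_+,\qquad\cR=\cR_+\cup\cR_- .
\]
On $\cR$ we have $|\xi|\sim\xi_1^2$, so a monomial of weight $n$ is a multiplier of order $n/2$ there.

We define the divisor $d$ by $d(\xi)=\xi_2-\omega(\xi_1)$ on $\cR_+$ and $d(\xi)=\overline{d(-\xi)}$ on $\cR_-$. Outside $\cR$ we set $d(\xi)=|\xi_2|-\nu\xi_1^2$, except at the finitely many zeros of this function, where we set $d=1$. Then
\begin{equation}\label{ell}
|d(\xi)|\ge c'(1+|\xi_2|+\xi_1^2)\qquad\text{outside }\cR .
\end{equation}

Let $\vartheta(\xi)$ be smooth for $\xi\ne0$, homogeneous of degree $0$, equal to $1$ on $\cR_+$ and equal to $0$ for $\xi_2\le0$. Set
\begin{gather*}
e(\theta,\xi)=\exp\bigl(\vartheta(\xi)\gamma(\theta)+\vartheta(-\xi)\bar\gamma(\theta)\bigr)\in\Sigma^0_{t_0},\\
Z=T_e+\sum_{j=1}^{J+1}\Bigl(T_{c_j}D_1^{-j}\one_{\cR_+}(D)+T_{\bar c_j}(-D_1)^{-j}\one_{\cR_-}(D)\Bigr).
\end{gather*}
The operator $Z-T_e$ is of order $-1/2$. The sharp cutoffs will always stand on the right, so they never have to be commuted.

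\begin{prop}\label{p:red}
There are operators $E$ of order $-1/2$ and $E'$ of order $-(J+1)/2$ such that
\[
T_LZ=(T_e+E)\,d(D)+E'\one_\cR(D).
\]
\end{prop}

\begin{proof}
It is enough to prove the identity after composing on the right with the projection onto each of the three regions.

\smallbreak
\textsc{Step 1: Outside $\cR$.} Here $Z=T_e$. The Leibniz rule and Lemma~\ref{l:calc} give
\[
T_LT_e=T_{e(\lambda_1-\nu\xi_1^2)}+E_1\partial_1+E_0,
\]
with $E_0,E_1$ of order $0$. By \eqref{l1} and the mean value inequality, the symbol $(\lambda_1-|\xi_2|)/(1+|\xi_1|)$ belongs to $S^0_{m-1}$. So, in this region, $T_LZ-T_ed(D)$ is an operator of order $0$ composed with $1+|D_1|$. By \eqref{ell}, the multiplier $(1+|\xi_1|)/d(\xi)$ is of order $-1/2$ there. This gives the required form.

\smallbreak
\textsc{Step 2: Expansion on $\cR_+$.} Here $Z=\sum_{j=0}^{J+1}T_{c_j}D_1^{-j}$. Let $F(\theta,\xi)$ be the sum of the monomials of weight at least $-J$ in $\sum_j\xi_1^{-j}L\sharp c_j$. We claim that
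\begin{equation}\label{LF}
(T_LZ-T_F)\one_{\cR_+}(D)\quad\text{is of order }-(J+1)/2 .
\end{equation}
Fix $j$ and put $s_j=(J+3-j)/2\ge1$. Then $m-2\ge t_j>2s_j\ge s_j+1$. We expand the terms of $T_LT_{c_j}$ as follows.
\begin{itemize}
\item For $\partial_1^2T_{c_j}$ we use the Leibniz rule, which is exact.
\item For $T_{i\beta\xi_1}T_{c_j}$ we use Lemma~\ref{l:calc} ii) with $s=s_j$.
\item For $T_{\lambda_{1-l}}T_{c_j}$ we use Lemma~\ref{l:calc} ii) with $s=s_j-l$ if $l<s_j$. If $l\ge s_j$, we treat the whole product as an error.
\end{itemize}
Each error is of order $1-s_j$. After composition with $D_1^{-j}\one_{\cR_+}(D)$, it is of order $1-s_j-j/2=-(J+1)/2$.

The symbols we have kept contain all the monomials of $F$. Their regularity in $\theta$ is $\cH^t$ for some $t>1$, because $t_j-s_j>1$ and $\partial_1^2c_j\in\cH^{t_j-1}$. By Taylor's formula in $\xi_1/\xi_2$, their sum differs from $F$ on $\cR_+$ by a symbol in $S_t^{-(J+1)/2}$. Lemma~\ref{l:calc} i) now gives \eqref{LF}.

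\smallbreak
\textsc{Step 3: Division by $d$.} Write $F=\sum_Mf_M(\theta)M(\xi)$, a finite sum over monomials $M$ of weight at most $2$, with $f_M\in\cH^t$ and $t>1$. The part of weight $2$ is $c_0(\xi_2-\nu\xi_1^2)$. On $\cR_+$, both $\xi_2$ and $|\omega(\xi_1)|$ are comparable to $\xi_1^2$. So, if $M$ has weight $n$,
\[
M(\xi)-M(\xi_1,\omega(\xi_1))=d(\xi)\,O(|\xi_1|^{n-2}).
\]
Consequently, on $\cR_+$,
\[
F(\theta,\xi)=(c_0+a(\theta,\xi))\,d(\xi)+F(\theta,\xi_1,\omega(\xi_1)),\qquad a\in S^{-1/2}_t .
\]
Expand each $M(\xi_1,\omega(\xi_1))$ in powers of $1/\xi_1$, with a remainder $O(|\xi_1|^{-J-1})$. By \eqref{transport}, the expanded terms cancel in the sum over $M$. Hence $F(\theta,\xi_1,\omega(\xi_1))$ is a sum of the functions $f_M$ times fixed multipliers of order $-(J+1)/2$. With \eqref{LF}, this proves the identity on $\cR_+$.

The proof on $\cR_-$ is the same, because $(L\sharp\bar c_j)(\theta,-\xi)=\overline{(L\sharp c_j)(\theta,\xi)}$.
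\end{proof}

For $c>0$, let $\cS_c=\{\xi\in\cR:\ |d(\xi)|<c|\xi_1|^{-\tau}\}$. For $n_0\in\N$, let
\[
K=T_{1/e}\sum_{n<n_0}(I-ZT_{1/e})^n .
\]

\begin{coro}\label{c:lin}
Let $t,s\in\R$, and let $n_0$ be large enough depending on $s-t$. If $f\in\cH^t$, $T_Lf\in\cH^s$ and $\one_{\cS_c}(D)Kf\in\cH^s$, then $f\in\cH^{s-\tau/2}$. The same holds with ordinary Sobolev spaces.
\end{coro}

\begin{proof}
Let $\tilde d=d$ outside $\cS_c$ and $\tilde d=1$ on $\cS_c$. Then $\tilde d(D)^{-1}$ is of order $\tau/2$. Put $\eps=(J+1-\tau)/2\in(0,1/2]$. Proposition~\ref{p:red} gives
\[
T_{1/e}T_LZ=(I-E_2)\,\tilde d(D)+E_3\one_{\cS_c}(D),
\]
with $E_2$ of order $-\eps$ and $E_3$ of order $0$.

The operator $I-ZT_{1/e}$ is of order $-1/2$. For large $n_0$ we therefore have
\[
f-ZKf=(I-ZT_{1/e})^{n_0}f\in\cH^{s+2}.
\]
It follows that $g=\tilde d(D)Kf\in\cH^{t-2}$ satisfies $g-E_2g\in\cH^s$. A finite iteration gives $g\in\cH^s$. Then $Kf\in\cH^{s-\tau/2}$, and so $f\in\cH^{s-\tau/2}$.
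\end{proof}

\subsection{Regularity of the coordinates and the end of the proof}

The good unknown $u$ does not control the parametrization by itself. We recover the latter from the three conditions \eqref{N}.

\begin{prop}\label{p:gauge}
If $u\in\cH^t$ for some $t>m+2+2\rho$, then $U\in\cH^{m+\eps}$ for some $\eps>0$.
\end{prop}

\begin{proof}
By \eqref{m}, we may assume that $t\le2m-4$. All the remainders of Section~\ref{s:para} then belong to $\cH^t$. By Lemma~\ref{l:bdry}, Proposition~\ref{p:scalar} and \eqref{dV},
\[
u',\ \zeta,\ \dot V,\ \dot\fb\in\cH^{t-1}.
\]
By Lemma~\ref{l:dot} and the formula $\fa=\mu+V\cdot\nabla\fb$, it follows that
\[
\dt{\nabla\sigma},\ \dot\fa\in\cH^{t-2}.
\]
The same lemma gives $\dt{\nabla\chi_k}\equiv_3\sum_lT_{\nabla\chi_l}\partial_l\dot\chi_k$, and hence
\begin{align}
\dt{V\cdot\nabla\chi_k}-T_w\partial_1\dot\chi_k&\in\cH^{t-1},\label{g1}\\
\dot Q_{jk}-\sum_{l=1}^2\bigl(T_{Q_{lk}}\partial_l\dot\chi_j+T_{Q_{jl}}\partial_l\dot\chi_k\bigr)&\in\cH^{t-2}.\label{g2}
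\end{align}
Below we cancel paraproducts by non-vanishing functions, which is allowed by \eqref{TT}.

\smallbreak
\textsc{Step 1: The condition $V\cdot\nabla\chi_2=0$.} By \eqref{g1}, we have $\partial_1\dot\chi_2\in\cH^{t-1}$. Therefore $(I-\Pi)\dot\chi_2\in\cH^{t-1-\rho}$.

\smallbreak
\textsc{Step 2: The condition $w^2=\nu\fa p$.} We compute modulo $\cH^{t-2}$. From $p^2=Q_{22}$, \eqref{g2} and Step~1, we get $\dot p=T_p\partial_2\dot\chi_2$. From \eqref{g1}, we get $\dot w=T_w\partial_1\dot\chi_1$. The condition gives $2T_w\dot w=\nu T_\fa\dot p$, so that
\begin{equation}\label{g3}
2\partial_1\dot\chi_1-\partial_2\dot\chi_2\in\cH^{t-2}.
\end{equation}
Applying $\Pi$, we obtain $\Pi\dot\chi_2\in\cH^{t-1}$. Thus $\dot\chi_2\in\cH^{t-1-\rho}$. Returning to \eqref{g3}, we find
\[
\partial_1\dot\chi_1\in\cH^{t-2-\rho},\qquad(I-\Pi)\dot\chi_1\in\cH^{t-2-2\rho}.
\]

\textsc{Step 3: The condition on $\Pi q$.} We compute modulo $\cH^m$, which contains $\partial_1\dot\chi_1$, $\partial_1\dot\chi_2$ and $\partial_2\dot\chi_2$. By \eqref{g2}, we have $\dot Q_{22}=0$ and $\dot Q_{12}=T_{Q_{22}}\partial_2\dot\chi_1$. Since $Q_{12}=qQ_{22}$, this yields $\dot q=\partial_2\dot\chi_1$. Moreover $q-\dot q=T_{\nabla q}\cdot\tilde X\in\cH^m$. As $\Pi q$ is constant, we conclude that $\partial_2\Pi\dot\chi_1\in\cH^m$, that is, $\Pi\dot\chi_1\in\cH^{m+1}$.

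\smallbreak
We have shown that $\dot\chi_1,\dot\chi_2\in\cH^{m+\eps}$ with $\eps=\min(1,t-m-2-2\rho)>0$. The relations
\[
\tilde X\equiv_2-\sum_kT_{\partial_kX}\dot\chi_k,\qquad
\sigma=\zeta+T_{\nabla\sigma}\cdot\tilde X,\qquad
\psi=u+T_{\bn v|_{z=0}}\cdot Y
\]
show in turn that $\tilde X$, $\sigma$ and $\psi$ belong to $\cH^{m+\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:core}]
By \eqref{DG}, the set $\cS_c$ is empty if $k_0$ is large. Proposition~\ref{p:scalar} and Corollary~\ref{c:lin} give $u\in\cH^{2m-4-\tau/2}$. Since $\tau\ge2$, condition \eqref{m} implies
\begin{equation}\label{gain}
2m-4-\tau/2>m+2+2\rho .
\end{equation}
Propositions~\ref{p:gauge} and~\ref{p:crit} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:coord} i), we have $\rho=0$ and $U\in C^{r-2}$. Choose a non-integer $m$ with $\tau+5<m<r-2$, and apply Theorem~\ref{t:core}.
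\end{proof}

\section{The small divisor condition}

\subsection{Hypoellipticity}

Theorem~\ref{t:hypo} follows from Proposition~\ref{p:coord}, Theorem~\ref{t:core} and the next statement. Its model for constant coefficients is due to Greenfield and Wallach \cite{GW}.

\begin{prop}
Consider a $C^\infty$ wave with $C^\infty$ normal coordinates of some type $\rho$. Then $\cL$ is globally hypoelliptic if and only if \eqref{DG} holds for some $\tau\ge2$.
\end{prop}

\begin{proof}
Here $m$ can be taken as large as we wish. The operator $G(\sigma)$ is a classical pseudo-differential operator, whose full symbol is given by the factorization of the Laplacian (see \cite{Taylor} and \cite[\S2.4]{AM}). By \eqref{VV}, the difference $p^{-1}\cL-T_L$ is therefore bounded from $H^t$ to $H^{t+m-3}$ for all $t$.

Assume \eqref{DG}. If $f\in H^t$ and $\cL f\in C^\infty$, then $T_Lf\in H^{t+m-3}$. Corollary~\ref{c:lin} gives $f\in H^{t+m-3-\tau/2}$. Since $m$ is arbitrary, $f$ is smooth.

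Conversely, assume that $\cL$ is globally hypoelliptic. The Fr\'echet space $\{f\in L^2:\cL f\in C^\infty\}$ is then contained in $H^1$. By the closed graph theorem, there is an integer $n\ge1$ such that
\[
\|f\|_{H^1}\le C\bigl(\|\cL f\|_{H^n}+\|f\|_{L^2}\bigr)\qquad(f\in C^\infty).
\]
Take $\tau=2n$ and $f=Ze^{i\xi\cdot\theta}$ with $\xi\in\cR_+$ large. Then $\|f\|_{L^2}\le C$. Also $\|f\|_{H^1}\ge c|\xi|$, because $T_{1/e}Z-I$ is of order $-1/2$. By Proposition~\ref{p:red},
\[
\|\cL f\|_{H^n}\le C\bigl(|\xi|^n|d(\xi)|+1\bigr).
\]
Hence $|d(\xi)|\ge|\xi|^{-n}\ge c|\xi_1|^{-\tau}$ for large $\xi\in\cR_+$. Outside $\cR_+$, inequality \eqref{DG} is obvious.
\end{proof}

\subsection{Resonant waves}

\begin{proof}[Proof of Theorem~\ref{t:res}]
If the wave is analytic, then $U$ is analytic by Proposition~\ref{p:coord}, and all its Fourier coefficients decay exponentially.

For the converse, choose a non-integer $m$ with
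\[
\tau+5+\frac{\tau+4}{2\delta}<m<r-2.
\]
Write $U=U_1+U_2$, where $U_1$ contains the frequencies $k$ with $\dist(k,\cS)\le|k|^\delta$. By assumption $U_1$ is analytic, so it belongs to every $\cH^t$. Also $U_2\in\cH^m$.

We apply Corollary~\ref{c:lin} with $c=1$, so that $\cS_c\subset\cS$. We have $Ku=\mathcal KU$, where $\mathcal K$ is a finite sum of finite products of operators $T_a$ with $a\in S^0_{t_{J+1}}$, and $t_{J+1}=m-J-3$. Split each of these symbols as $a=a'+a''$, where $a'(\cdot,\xi)$ contains the frequencies of modulus at most $\eps|\xi|^\delta$. Then
\[
a''\in S_2^{-b},\qquad b=\delta(m-J-5)>2+\tau/2 .
\]
If $\eps$ is small enough, each product which contains only factors $T_{a'}$ moves a frequency $k\ne0$ by less than $|k|^\delta$. Applied to $U_2$, such a product has no frequency in $\cS$. All the other products are of order $-b$. Hence
\[
\one_{\cS_c}(D)Ku\in\cH^{m+b}.
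\]
By Proposition~\ref{p:scalar} and Corollary~\ref{c:lin}, we get $u\in\cH^t$ with $t=\min(2m-4,m+b)-\tau/2$. By \eqref{gain} and the bound on $b$, we have $t>m+2$. Propositions~\ref{p:gauge} and~\ref{p:crit} show that the wave is analytic.
\end{proof}

\subsection{Small amplitude waves}\label{s:IP}

We first check that our numbers $\nu,\kappa_0,\kappa_1$ agree with those of \cite{AM}. This was not used above. By Remark~\ref{r:unique}, the coordinates of \cite[\S5.4]{AM} and \cite{IP} are ours, up to the scaling of $\theta_2$. So $\nu$ is the same after this scaling.

Denote by $\kappa_0^*,\kappa_1^*$ the constants of \cite[\S\S5.8--5.10]{AM}, and put $\omega^*(k)=\nu k^2+\kappa_0^*+\kappa_1^*k^{-2}$. At the level of formal symbols, the reduction made there is an identity
\[
(\xi_2-\omega^*(\xi_1))\,\sharp\,z=z'\,\sharp\,L
\]
modulo terms of weight at most $-3$. Here $z'$ has weight $0$, $z=\sum z_j(\theta)\xi_1^{-j}$, and $z_0$ is the exponential of a periodic function. Apply this identity to the formal solution of Lemma~\ref{l:wkb}. We obtain a periodic series $g=\sum g_jk^{-j}$, with $g_0=z_0c_0$, such that
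\[
\bigl(\omega(k)+D_2-\omega^*(k+D_1)\bigr)g=O(k^{-3}).
\]
The coefficient of $k$ gives $D_1g_0=0$. The constant coefficient, averaged in $\theta_1$, gives $(D_2+\kappa_0-\kappa_0^*)g_0=0$. Since $g_0$ has a periodic logarithm, $\kappa_0=\kappa_0^*$ and $g_0$ is a nonzero constant. Taking the mean over $\T$ then gives $\kappa_1=\kappa_1^*$. The same argument, with an error $O(k^{-2})$, identifies $\kappa_0$ in the reduction of \cite{IP}.

\begin{proof}[Proof of Corollary~\ref{c:IP}]
It is observed in \cite[\S2.3]{AM} that these waves satisfy the diophantine hypothesis. We give the argument, so as to account for the term in $\kappa_1$. In our notation, \cite{IP} reduces the linearized operator, modulo an operator of order $-1$, to the multiplier
\[
\ell^{-1}\Bigl(\sqrt{\ell^2k_1^2+k_2^2}-\nu k_1^2\Bigr)-\varkappa,\qquad\varkappa=O(\eps^2).
\]
By the resolvent estimate of \cite[\S4]{IP}, for $\eps\in\mathcal E$ the modulus of this multiplier is at least $c/|k|$ when $k_1$ is large, with $c$ independent of $\eps$. It suffices to know this for $k_1+k_2$ even. Indeed the waves have the additional period $(\pi,\pi\ell)$, which the normal coordinates respect by Remark~\ref{r:unique}, and we may include it in $\Gamma_0$.

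The multiplier vanishes on the curve
\[
|k_2|=\sqrt{(\nu k_1^2+\ell\varkappa)^2-\ell^2k_1^2}=\nu k_1^2+\kappa_0+\tilde\kappa_1k_1^{-2}+O(k_1^{-4}).
\]
As $\eps\to0$, both $\tilde\kappa_1$ and $\kappa_1$ tend to the value at rest computed in \S\ref{s:ex}. For small $\eps$, the term $(\kappa_1-\tilde\kappa_1)k_1^{-2}$ is therefore absorbed by the lower bound. So \eqref{DG} holds with $\tau=2$, and Theorem~\ref{t:core} applies.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, On the water-wave equations with surface tension, \emph{Duke Math. J.} 158 (2011), 413--499.

\bibitem{AM} T. Alazard and G. M\'etivier, Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves, \emph{Comm. Partial Differential Equations} 34 (2009), 1632--1704. We use the numbering of arXiv:0901.2888.

\bibitem{AS} T. Alazard and C. Shao, KAM via standard fixed point theorems, arXiv:2312.13971.

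\bibitem{AS2} T. Alazard and C. Shao, Paracomposition operators and paradifferential reducibility, arXiv:2410.17211.

\bibitem{Ali} S. Alinhac, Paracomposition et op\'erateurs paradiff\'erentiels, \emph{Comm. Partial Differential Equations} 11 (1986), 87--121.

\bibitem{Ali2} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989), 173--230.

\bibitem{Ang} S. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{Bony} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 209--246.

\bibitem{CM} W. Craig and A.-M. Matei, On the regularity of the Neumann problem for free surfaces with surface tension, \emph{Proc. Amer. Math. Soc.} 135 (2007), 2497--2504.

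\bibitem{EPS} J. Escher, J. Pr\"uss and G. Simonett, Analytic solutions for a Stefan problem with Gibbs--Thomson correction, \emph{J. Reine Angew. Math.} 563 (2003), 1--52.

\bibitem{FMT} R. Feola, R. Montalto and S. Terracina, Time quasi-periodic three-dimensional traveling gravity water waves, arXiv:2509.10318.

\bibitem{GW} S. Greenfield and N. Wallach, Global hypoellipticity and Liouville numbers, \emph{Proc. Amer. Math. Soc.} 31 (1972), 112--114.

\bibitem{HR} J. K. Hale and G. Raugel, Regularity, determining modes and Galerkin methods, \emph{J. Math. Pures Appl.} 82 (2003), 1075--1136.

\bibitem{Herman} M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, \emph{Publ. Math. IH\'ES} 49 (1979), 5--233.

\bibitem{HTW} B. Hilder, G. To and E. Wahl\'en, Global bifurcation of doubly periodic gravity-capillary waves on Beltrami flows, arXiv:2607.03282.

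\bibitem{Hor} L. H\"ormander, The Nash--Moser theorem and paradifferential operators, in \emph{Analysis, et cetera}, Academic Press, 1990, 429--449.

\bibitem{IP} G. Iooss and P. Plotnikov, Small divisor problem in the theory of three-dimensional water gravity waves, \emph{Mem. Amer. Math. Soc.} 200 (2009), no.~940; arXiv:math/0601551.

\bibitem{IP2} G. Iooss and P. Plotnikov, Asymmetrical three-dimensional travelling gravity waves, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 789--880.

\bibitem{KLM} H. Koch, G. Leoni and M. Morini, On optimal regularity of free boundary problems and a conjecture of De Giorgi, \emph{Comm. Pure Appl. Math.} 58 (2005), 1051--1076.

\bibitem{Lannes} D. Lannes, Well-posedness of the water-waves equations, \emph{J. Amer. Math. Soc.} 18 (2005), 605--654.

\bibitem{Lewy} H. Lewy, A note on harmonic functions and a hydrodynamical application, \emph{Proc. Amer. Math. Soc.} 3 (1952), 111--113.

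\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol.~I, Springer, 1972.

\bibitem{Met} G. M\'etivier, \emph{Para-differential calculus and applications to the Cauchy problem for nonlinear systems}, Edizioni della Normale, Pisa, 2008.

\bibitem{Taylor} M. E. Taylor, \emph{Partial differential equations II}, Springer, 1996.

\bibitem{Wu} S. Wu, Well-posedness in Sobolev spaces of the full water wave problem in 3-D, \emph{J. Amer. Math. Soc.} 12 (1999), 445--495.

\bibitem{Yoccoz} J.-C. Yoccoz, Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne, \emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984), 333--359.

\end{thebibliography}

\end{document}
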